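\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\supp}{supp}

\title{Purifiable Truthful Equilibria in Evidence Games\\ with Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an evidence game, a sender chooses how much of her hard evidence to show to a receiver. For a receiver with finitely many actions, \citet{jiang22} selects equilibria by letting private shocks to the receiver's payoff vanish. He proves existence of these purifiable truthful equilibria, and characterizes them, assuming two states and increasing differences. We characterize them in every finite evidence game. We then settle their existence for single-peaked payoffs: it is guaranteed if and only if there are two states or at most three actions. In all other dimensions it fails on an open set of games with strictly concave payoffs and increasing differences. Shocks that depend on the state close the gap. One vanishing sequence of such shocks yields truth-leaning equilibria for all evidence structures if and only if the payoff is single-peaked on the undominated actions. With single-peaked payoffs, the equilibria we construct give the receiver the payoff of the optimal deterministic mechanism.

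\medskip\noindent\textsc{JEL Codes:} C72, D82, D83
\end{abstract}

\section{Introduction}

A drug regulator reads the trial results that a manufacturer chooses to submit, and then rejects the drug, approves it for restricted use, or approves it fully. The manufacturer wants the widest approval. It can withhold results but cannot invent them. The regulator has few options, but the facts he cares about are rarely binary: evidence that makes him more willing to allow restricted use can also make him less willing to allow general use.

\citet{hkp} (henceforth HKP) refine the equilibria of such games by requiring that the sender tell the whole truth whenever this is optimal, and that unexpected disclosures be taken at face value. These truth-leaning equilibria exist, for any finite number of states, if the receiver's action is a real number and his expected payoff is single-peaked. They also give the receiver as much as he could get by committing to a deterministic mechanism. \citet{glazer} and \citet{sher} have earlier results on commitment, and \citet{bdl} treat several senders. \citet{rappoport} and \citet{jiang19} describe the equilibrium payoffs. \citet{gt} relate truth-leaning to coalition-proofness and prove existence for the latter concept under, among other conditions, HKP's in-betweenness.

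With finitely many actions, truth-leaning equilibria may not exist. \citet{jiang22} therefore gives the receiver small private payoff shocks, following \citet{harsanyi}, and calls a limit of truth-leaning equilibria of these disturbed games a \emph{purifiable truthful equilibrium}. His main theorem establishes existence and a characterization when there are two states and the payoff has increasing differences. Under these assumptions every disturbed game is in effect an HKP game, because the receiver's expected action is an increasing function of a single probability. With more states this reduction is unavailable. An average over receiver types need not satisfy in-betweenness, even if the undisturbed payoff is concave.

This paper has three results. First, we characterize the purifiable truthful equilibria of every finite evidence game (Theorem \ref{t:char}). No assumption on payoffs is needed, and Jiang's characterization is a special case.

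Second, we ask whether Jiang's existence theorem holds under HKP's assumption of single-peakedness, and we find the exact range in which it does (Theorem \ref{t:exist}). It holds if the receiver's payoff differences have rank at most two. This covers any number of states with three actions, and any number of actions with two states. It fails for every $N\ge3$ states and $K\ge4$ actions, however the shocks are distributed.

Third, we show that the failure comes from the restriction to shocks that do not depend on the state (Theorem \ref{t:state}). Without that restriction, existence and receiver optimality hold for all single-peaked payoffs, and the shocks can be chosen without knowing the evidence structure. Single-peakedness on the undominated actions is also necessary for such a choice.

We use HKP's existence theorem, the cyclical monotonicity argument of \citet{rochet}, and the representation of smooth functions by half-spaces in \citet{barron}. The link between ordered actions and non-crossing hyperplanes is familiar from the elicitation literature \citep{lambert}.

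Section \ref{s:ex} gives an example, Section \ref{s:model} the model, and Section \ref{s:res} the results. Section \ref{s:con} concludes, and the Appendix contains the proofs.

\section{A Simple Example}\label{s:ex}

The regulator chooses \emph{Reject} ($a=0$), \emph{Restrict} ($a=1$), or \emph{Approve} ($a=2$), and the manufacturer's payoff is $a$. Let $d_1$ be the regulator's gain from \emph{Restrict} over \emph{Reject}, and $d_2$ his gain from \emph{Approve} over \emph{Restrict}. In the three states, $(d_1,d_2)$ equals $(-20,-21)$, $(15,-15)$, and $(21,20)$. The payoff is thus strictly concave and has increasing differences. The manufacturer has two equally likely types. Type $s$ has nothing to show, and type $t$ has a study that she can conceal.

Give each action an independent Gumbel shock of small scale $\varepsilon$. At a belief with expected gains $(d_1,d_2)$, the expected action is
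\[
V=1+\frac{e^{d_2/\varepsilon}-e^{-d_1/\varepsilon}}{1+e^{d_2/\varepsilon}+e^{-d_1/\varepsilon}}.
\]

\subsection{A disturbed game without a truth-leaning equilibrium}
Let the expected gains be $(2,1)$ given $s$ and $(4,-11)$ given $t$. If $t$ discloses, silence earns almost $2$, and she prefers to conceal. If she conceals, silence induces $(3,-5)$ and earns about $1-e^{-3/\varepsilon}$. Disclosure earns about $1-e^{-4/\varepsilon}$, which is more. Truth-leaning forbids her to randomize, so there is no truth-leaning equilibrium.

\subsection{A purifiable truthful equilibrium that is not receiver optimal}
Now let the gains be $(-1,-2)$ given $s$ and $(9,-4)$ given $t$. Disclosure is a truth-leaning equilibrium. So is concealment: silence then induces $(4,-3)$ and earns about $1+e^{-3/\varepsilon}$, against $1+e^{-4/\varepsilon}$ from disclosure. Both limits are purifiable truthful, and the second is strictly worse for the regulator.

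\subsection{Discussion}
Neither case can arise in Jiang's model. In both, pooling raises $d_2$ and lowers $d_1$, so the sender's ranking depends on which of two rare events is more likely. To prove existence we must design the shocks. To disprove it we must defeat every design.

\section{The Evidence Game}\label{s:model}

\subsection{Evidence and disclosure}
The state lies in a finite set $\Omega$ with $N\ge2$ elements. An \emph{evidence structure} consists of a finite set $E$ of sender types, a preorder $\precsim$ on $E$, probabilities $p(e)>0$, and beliefs $\nu(e)\in\Delta(\Omega)$. Here $\nu(e)$ is the distribution of the state given $e$, called the \emph{face value} of $e$. Type $e$ sends a message $m\precsim e$. A set $U\subset S\subset E$ is an \emph{upper subset} of $S$ if $e\in U$, $e'\in S$, and $e\precsim e'$ imply $e'\in U$. Its complement in $S$ is a \emph{lower subset}.

\subsection{Payoffs}
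After seeing $m$, the receiver chooses from $A=\{a_1<\dots<a_K\}\subset\mathbb R$, where $K\ge2$. The sender gets $a$ and the receiver gets $u(a,\omega)$. We extend functions of $\omega$ linearly to beliefs, and write $\phi(\mu)=\argmax_a u(a,\mu)$. The \emph{increments} of $u$ are $d_k=u(a_{k+1},\cdot)-u(a_k,\cdot)$. The \emph{rank} of $u$ is the dimension of their span in $\mathbb R^\Omega$, which is at most $\min\{N,K-1\}$.

Except in Section \ref{s:char}, we assume that no two actions have the same payoff in every state. An action is \emph{undominated} if it is uniquely optimal at some belief. The set $A^\circ=\{b_1<\dots<b_J\}$ of undominated actions contains an optimal action at every belief.
\begin{description}
\item[(Single-peakedness)] At every full-support belief $\mu$, and for all $a<a'<a''$ in $A$,
\[u(a',\mu)>\min\{u(a,\mu),u(a'',\mu)\}.\]
\end{description}
We call $u$ \emph{essentially single-peaked} if this holds with $A^\circ$ in place of $A$. HKP's assumption implies single-peakedness. Two states and increasing differences imply essential single-peakedness and rank at most two.

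A deterministic mechanism implements a weakly increasing map $\gamma:E\to A$. The \emph{commitment payoff} is the maximum of $\sum_e p(e)u(\gamma(e),\nu(e))$ over such maps.

\subsection{Strategies and equilibrium}
A sender strategy $\sigma$ gives each $e$ a distribution $\sigma(\cdot|e)$ over messages $m\precsim e$. Let $\mu^\sigma(m)$ be the Bayesian posterior if $m$ is on path, and $\nu(m)$ otherwise. For $v:E\to\mathbb R$, consider two conditions on $\sigma$.
\begin{description}
\item[(Best reply to $v$)] $\supp\sigma(\cdot|e)\subset\argmax_{m\precsim e}v(m)$ for all $e$.
\item[(Truth-leaning reply to $v$)] In addition, $\sigma(e|e)=1$ whenever $e$ is a maximizer.
\end{description}
A reply to a receiver strategy $\rho:E\to\Delta(A)$ means a reply to its expected action. A triple $(\sigma,\rho,\mu)$ is a \emph{perfect Bayesian equilibrium} if $\sigma$ is a best reply to $\rho$, $\supp\rho(\cdot|m)\subset\phi(\mu(m))$ for all $m$, and $\mu=\mu^\sigma$ on path.

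By transitivity, every truth-leaning reply belongs to
\[\Sigma_0=\{\sigma:\ \sigma(m|e)>0\Rightarrow\sigma(m|m)=1\}.\]
This set is compact. The map $\sigma\mapsto\mu^\sigma$ is continuous on it, because the set of truthful types is locally constant and equals the set of on-path messages.

\subsection{Disturbed games}
As in \citet{jiang22}, a \emph{disturbance} is an absolutely continuous distribution $\eta$ on $\mathbb R^A$ with full support. The receiver privately observes $\zeta\sim\eta$ and gets $u(a,\omega)+\zeta(a)$. At each belief $\mu$ his optimal action is almost surely unique, and its mean $V_\eta(\mu)$ is continuous in $\mu$.

A \emph{truth-leaning equilibrium} of the disturbed game is a strategy $\sigma$ that is a truth-leaning reply to $V_\eta\circ\mu^\sigma$. Its \emph{outcome} is $(\sigma,\rho,\mu^\sigma)$, where $\rho(\cdot|m)$ is the distribution of the optimal action at $\mu^\sigma(m)$. A \emph{purifiable truthful equilibrium} is a limit of such outcomes along disturbances $\eta^n$ that converge weakly to the point mass $\delta_0$.

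\section{Purifiable Truthful Equilibrium}\label{s:res}

\subsection{Characterization}\label{s:char}
A \emph{plan} is a pure receiver strategy $\alpha:E\to A$. Let $C(\sigma)$ be the set of plans with the following property.
\begin{description}
\item[(Strict cyclical monotonicity)] If $j\ge2$, the actions $\alpha(m_1),\dots,\alpha(m_j)$ are distinct, and $m_{j+1}=m_1$, then
\[\sum_{i=1}^j u(\alpha(m_i),\mu^\sigma(m_i))>\sum_{i=1}^j u(\alpha(m_{i+1}),\mu^\sigma(m_i)).\]
\end{description}
Let $\Sigma^\star$ be the set of $\sigma$ that are truth-leaning replies to $\sum_{\alpha\in C(\sigma)}q(\alpha)\alpha$ for some strictly positive weights $q$. For given $\sigma$, this is a finite system of linear inequalities in $q$.

\begin{lmm}\label{l:star}
A strategy is a truth-leaning equilibrium of some disturbed game if and only if it belongs to $\Sigma^\star$.
\end{lmm}

\begin{thm}\label{t:char}
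In any evidence game, $(\sigma,\rho,\mu)$ is a purifiable truthful equilibrium if and only if
\begin{itemize}
\item[(i)] $\mu=\mu^\sigma$ and $\supp\rho(\cdot|m)\subset\phi(\mu(m))$ for all $m$; and
\item[(ii)] $\sigma$ is a limit of strategies $\sigma^n\in\Sigma^\star$ such that each $\sigma^n$ is a best reply to $\rho$, and $\rho$ is a mixture of plans in $C(\sigma^n)$.
\end{itemize}
Every purifiable truthful equilibrium is a perfect Bayesian equilibrium.
\end{thm}

With two states and increasing differences, $C(\sigma)$ consists of the plans that are weakly increasing functions of the posterior. By Lemma 3 of \citet{jiang22}, $\Sigma^\star$ is then closed and $\mu^\sigma$ is constant on it. Given (i), condition (ii) reduces to two requirements: $\sigma\in\Sigma^\star$, and $\rho(\cdot|m)$ depends only on $\mu(m)$. This is his Theorem 4.

\subsection{Existence}
Existence needs some restriction on payoffs. Suppose there are two types, $t$ can imitate $s$, and $s$ induces a higher action than $t$. If their pool induces a lower action than either, then neither disclosure nor concealment survives small shocks. Single-peakedness excludes this case. The next theorem shows when it suffices.

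\begin{thm}\label{t:exist}
\begin{itemize}
\item[(i)] If $u$ is essentially single-peaked and has rank at most two, a purifiable truthful equilibrium exists. If $u$ is also single-peaked, one of them gives the receiver the commitment payoff, and no perfect Bayesian equilibrium gives him more.
\item[(ii)] Let $N\ge3$ and $A=\{1,\dots,K\}$ with $K\ge4$. For some $(E,\precsim)$ there is a nonempty open set of $(p,\nu,u)$ in which $u$ is strictly concave, has strictly increasing differences and no dominated action, and no purifiable truthful equilibrium exists.
\end{itemize}
Hence all single-peaked games with $N$ states and $K$ actions have a purifiable truthful equilibrium if and only if $N=2$ or $K\le3$.
\end{thm}

Both parts concern how the shocks rank beliefs that induce the same action. Existence for all evidence structures can force this ranking to follow the ratio of the two increments adjacent to that action. With rank two, one function produces the right ranking for all intermediate actions. With rank three, the rankings needed for two neighboring actions can be incompatible.

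\subsection{State-dependent disturbances}
A \emph{state-dependent disturbance} is an absolutely continuous distribution on $\mathbb R^{A\times\Omega}$ with full support. The receiver now gets $u(a,\omega)+\zeta(a,\omega)$. The shock is still independent of the state and the evidence, and all other definitions are unchanged.

\begin{thm}\label{t:state}
For any $N$, $K$, and $u$, the following are equivalent.
\begin{itemize}
\item[(i)] $u$ is essentially single-peaked.
\item[(ii)] There are state-dependent disturbances $\eta^n\to\delta_0$ such that, for every $n$ and every evidence structure, the disturbed game has a truth-leaning equilibrium.
\end{itemize}
Along such a sequence the outcomes have limit points, and these are perfect Bayesian equilibria. If $u$ is single-peaked, the sequence can be chosen so that, for every evidence structure, every limit point gives the receiver the commitment payoff and is receiver optimal.
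\end{thm}

The disturbances we construct make every disturbed game equivalent to an HKP game. Thus the reduction that Jiang obtains for two states extends to all essentially single-peaked payoffs, and to no others.

\section{Conclusion}\label{s:con}

Purifiable truthful equilibria can be characterized without assumptions on states or payoffs. Their existence under single-peakedness depends on what the sender is uncertain about. Uncertainty about the receiver's taste for each action guarantees existence only with two states or at most three actions. Suitable uncertainty about his payoff in each state always does.

Our results have three limitations. The disturbances in Theorem \ref{t:exist}(i) depend on the evidence structure. The counterexample in Theorem \ref{t:exist}(ii) comes from a compactness argument, which does not bound the number of types. Finally, the necessity in Theorem \ref{t:state} concerns a single sequence for all evidence structures, and it does not rule out existence in particular games that are not single-peaked.

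\appendix
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\section{Proofs}

\subsection{Proofs of Lemma \ref{l:star} and Theorem \ref{t:char}}

Given $\sigma$, a shock $\zeta\in\mathbb R^A$ \emph{induces} $\alpha$ if, for all $m$, $\alpha(m)$ is the unique maximizer of $u(a,\mu^\sigma(m))+\zeta(a)$.

\begin{lmm}\label{l:cyc}
A plan is induced by some shock if and only if it belongs to $C(\sigma)$. If, moreover, each $\alpha(m)$ loses less than $\varepsilon$ relative to an optimal action at $\mu^\sigma(m)$, the shock can be chosen with $\max_a|\zeta(a)|\le K\varepsilon$.
\end{lmm}

\begin{proof}
Adding the optimality inequalities around a cycle cancels $\zeta$, which proves necessity. Conversely, let $\alpha\in C(\sigma)$. For every $m$ and $a\ne\alpha(m)$, draw an arc from $\alpha(m)$ to $a$ of length $u(\alpha(m),\mu^\sigma(m))-u(a,\mu^\sigma(m))-\delta$. For small $\delta>0$, all cycles have positive length and all arcs have length above $-\varepsilon$. Let $\zeta(a)$ be the least length of a path ending at $a$, the empty path included. Then $-K\varepsilon\le\zeta\le0$. Along each arc, $\zeta(a)$ is at most $\zeta(\alpha(m))$ plus the length of the arc, so $\zeta$ induces $\alpha$.
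\end{proof}

\begin{proof}[Proof of Lemma \ref{l:star}]
For $\alpha\in C(\sigma)$, the shocks inducing $\alpha$ form a nonempty open set $Z_\alpha$. These sets are disjoint and cover $\mathbb R^A$ up to a null set. A disturbance $\eta$ therefore generates the mixture of plans with the strictly positive weights $\eta(Z_\alpha)$. Any strictly positive probabilities arise in this way, by rescaling a Gaussian density on each $Z_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
Let outcomes $(\sigma^n,\rho^n,\mu^{\sigma^n})$ converge to $(\sigma,\rho,\mu)$, with $\eta^n\to\delta_0$. Continuity on $\Sigma_0$ gives $\mu=\mu^\sigma$. An action outside $\phi(\mu(m))$ remains suboptimal at nearby beliefs and small shocks, so (i) holds. Also $\sigma$ is a best reply to $\rho$, so the limit is a perfect Bayesian equilibrium. These arguments apply to state-dependent disturbances as well.

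By Lemma \ref{l:star}, $\sigma^n\in\Sigma^\star$. Pass to a subsequence along which $C(\sigma^n)$ and the supports of $\sigma^n$ are constant. Every $\rho^l$ is a mixture of plans in $C(\sigma^n)$, and $\sigma^n$ is a best reply to every $\rho^l$. Letting $l\to\infty$ gives (ii).

Conversely, assume (i) and (ii). Pass to a subsequence with $C(\sigma^n)=C$, and write $\rho$ as a mixture of plans in $C$ with weights $q$. By (i), every plan with $q(\alpha)>0$ is optimal at $\mu$, so its losses at $\mu^{\sigma^n}$ tend to zero. By Lemma \ref{l:cyc}, there are open balls shrinking to $0$ whose shocks induce $\alpha$ given $\sigma^n$. Let $\bar\eta^n$ be the $q$-mixture of the uniform distributions on these balls. It generates exactly $\rho$.

By Lemma \ref{l:star}, $\sigma^n$ is a truth-leaning equilibrium under some disturbance $\hat\eta^n$. Put $\eta^n=(1-\frac1n)\bar\eta^n+\frac1n\hat\eta^n$. A best reply to $v$ that is a truth-leaning reply to $v'$ is a truth-leaning reply to $(1-\frac1n)v+\frac1nv'$. So $\sigma^n$ is a truth-leaning equilibrium under $\eta^n$. Finally, $\eta^n\to\delta_0$ and the outcomes converge to $(\sigma,\rho,\mu)$.
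\end{proof}

\subsection{Preliminaries}

A \emph{scale} is a family $D_\theta\in\mathbb R^\Omega$, $\theta\in\mathbb R$, such that each $\theta\mapsto D_\theta(\omega)$ is continuous, strictly decreasing, and takes both signs. Its \emph{index} $\Theta(\mu)$ is the unique $\theta$ with $D_\theta(\mu)=0$. For example, if $n,q\in\mathbb R^\Omega$ and $q>0$, then $n(\mu)/q(\mu)$ is the index of $n-\theta q$.

HKP prove that a truth-leaning equilibrium exists when the receiver chooses a real number and his expected payoff is differentiable and single-peaked at every belief. Apply this to the payoff $\int_0^\theta D_{\theta'}(\omega)\,d\theta'$. It shows that \emph{in every evidence structure, some $\sigma$ is a truth-leaning reply to $\Theta\circ\mu^\sigma$.} We say that such a $\sigma$ \emph{solves} $\Theta$.

Given such a $\sigma$, let $w(e)=\max_{m\precsim e}\Theta(\mu^\sigma(m))$. This function is weakly increasing. We call a nonempty set $B_c=\{w=c\}$ a \emph{block} of value $c$. Every type sends messages in her own block. Messages in $B_c$ have index $c$ if they are on path, and less than $c$ otherwise. Write $D_\theta[S]=\sum_{e\in S}p(e)D_\theta(\nu(e))$. The next lemma records standard properties of this solution (cf.\ HKP and \citealp{jiang19}).

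\begin{lmm}\label{l:block}
\begin{itemize}
\item[(a)] $D_c[B_c]=0$. Moreover, $D_c[U]\le0\le D_c[L]$ for every upper subset $U$ and lower subset $L$ of $B_c$.
\item[(b)] The set $\{w>\theta\}$ maximizes $D_\theta[U]$ over the upper subsets of $E$.
\item[(c)] Suppose that $u(b_{j+1},\cdot)-u(b_j,\cdot)$ is a positive multiple of $D_{\theta_j}$, where $\theta_1<\dots<\theta_{J-1}$. Put $\theta_0=-\infty$, $\theta_J=\infty$, and $\beta(\theta)=b_j$ for $\theta_{j-1}<\theta\le\theta_j$. Then $\beta(\Theta(\mu))$ is the lowest best action in $\{b_1,\dots,b_J\}$ at $\mu$, and $\beta\circ w$ is optimal among mechanisms with values in this set.
\end{itemize}
\end{lmm}

\begin{proof}
(a) Split $D_c[U]$ according to the message $m$ that is sent. If $m\in U$, all its senders are in $U$, and their contribution is zero. If $m\notin U$, its senders in $U$ are not truthful. Their face values then have index below $c$, so their contribution is nonpositive. Taking $U=B_c$ and then complements gives the other claims.

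(b) For $c\le\theta$ we have $D_\theta[U\cap B_c]\le D_c[U\cap B_c]\le0$. For $c>\theta$ we have $D_\theta[B_c\setminus U]\ge D_c[B_c\setminus U]\ge0$.

(c) The action $b_{j+1}$ is strictly better than $b_j$ exactly when $\Theta>\theta_j$. The payoff of a mechanism $\gamma$ is a constant plus a positive combination of the terms $D_{\theta_j}[\{\gamma>b_j\}]$. By (b), $\beta\circ w$ maximizes each of them.
\end{proof}

\begin{lmm}\label{l:sp}
If $u$ is essentially single-peaked, there are positive multiples $g_j$ of $u(b_{j+1},\cdot)-u(b_j,\cdot)$ with $g_1\ge\dots\ge g_{J-1}$ in every state. If $u$ is single-peaked, some optimal mechanism has values in $A^\circ$, and no perfect Bayesian equilibrium gives the receiver more than the commitment payoff.
\end{lmm}

\begin{proof}
Start with the unscaled differences $g_j$. Each takes both signs. Essential single-peakedness is equivalent to
\begin{equation}\label{e:sc}
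g_j(\mu)\le0\ \Rightarrow\ g_{j+1}(\mu)<0\qquad\text{at all full-support }\mu .
\end{equation}
Separate the image of these beliefs under $(g_j,g_{j+1})$ from the quadrant $(-\infty,0]\times[0,\infty)$. This gives $\kappa g_j\ge\kappa'g_{j+1}$ with $\kappa,\kappa'\ge0$, not both zero. Since both functions change sign, $\kappa,\kappa'>0$. Now rescale successively.

Let $u$ be single-peaked. At a full-support zero of $g_j$, both $b_j$ and $b_{j+1}$ are optimal. An action between them would be strictly better, so there is none. By continuity, $u(\cdot,\mu)$ is quasiconcave at every belief. Hence truncating a mechanism to $[b_1,b_J]$ does not lower its payoff.

In a perfect Bayesian equilibrium, round the expected action after each message up to an element of $A$. The rounded action is still optimal, by quasiconcavity. The action that each type then obtains is weakly increasing in her type. This defines a mechanism with the equilibrium payoff.
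\end{proof}

We use two small evidence structures, and we identify their types with their face values. Let $\sigma$ be a truth-leaning reply to $V\circ\mu^\sigma$, for some function $V$ of beliefs.

A \emph{pair} has two types $s\prec t$. If $V(s)>V(t)$, then $t$ must send $s$, so $V$ exceeds $V(t)$ at the pooled belief.

A \emph{quadruple} has four types, with $s\prec t$, $s\prec f$, $s'\prec f$, and no other relations. If $V(s')>V(f)$, then $f$ is not truthful. Let $z=\sigma(s|f)$ and $i=\sigma(s|t)\in\{0,1\}$. Denote the beliefs after $s$ and $s'$ by $P_i(z)$ and $Q(z)$. Then
\begin{equation}\label{e:quad}
\begin{gathered}
z>0\Rightarrow V(P_i(z))\ge V(Q(z)),\qquad z<1\Rightarrow V(Q(z))\ge V(P_i(z)),\\
i=1\iff V(P_i(z))>V(t).
\end{gathered}
\end{equation}
We specify positive weights for the types, since normalizing them to probabilities has no effect.

\subsection{Proof of Theorem \ref{t:exist}(i)}

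Let $\ell=u(a_K,\cdot)-u(a_1,\cdot)$. The following lemma takes care of the requirement that disturbances have full support.

\begin{lmm}\label{l:ell}
Let $\delta>0$, and let $v$ be a constant plus a nonnegative combination of plans in $C(\sigma)$. If $\sigma$ is a truth-leaning reply to $v+\delta\,\ell\circ\mu^\sigma$, then $\sigma\in\Sigma^\star$.
\end{lmm}

\begin{proof}
Let $\zeta$ induce $\alpha\in C(\sigma)$. For all but finitely many $\tau\in\mathbb R$, the shock $a\mapsto\zeta(a)+\tau a$ induces a plan $\alpha_\tau\in C(\sigma)$, and $\alpha_\tau=\alpha$ near $\tau=0$. The number $\alpha_\tau(m)$ is the derivative in $\tau$ of $\max_a[u(a,\mu^\sigma(m))+\zeta(a)+\tau a]$. For large $T$, the maximizers at $\tau=T$ and $\tau=-T$ are $a_K$ and $a_1$. So
\[\int_{-T}^T\alpha_\tau(m)\,d\tau=\ell(\mu^\sigma(m))+\text{a constant independent of }m.\]
Averaging over $\alpha$ shows that $\ell\circ\mu^\sigma$ is a constant plus a strictly positive combination of all plans in $C(\sigma)$.
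\end{proof}

\emph{Step 0: Shifts.} A \emph{shift} adds a constant to the payoff of each action. Translating a disturbance by a shift gives another disturbance. By a diagonal argument, a limit of purifiable truthful equilibria of shifted games, as the shifts vanish, is therefore purifiable truthful in the original game.

By compactness and Lemma \ref{l:sp}, it suffices to find arbitrarily small shifts for which some purifiable truthful equilibrium attains the payoff of the best mechanism with values in $A^\circ$. Throughout, $A^\circ$ refers to the original payoff. We specify the shift on $A^\circ$, and lower the other actions, by amounts that vanish with the shift, so that they are never optimal.

Given $\sigma$, let $\alpha(m)$ be the lowest optimal action at $\mu^\sigma(m)$. The shock $-\tau a$ induces $\alpha$ for small $\tau>0$, so $\alpha\in C(\sigma)$. By Theorem \ref{t:char} with a constant sequence, $(\sigma,\alpha,\mu^\sigma)$ is purifiable truthful if $\sigma\in\Sigma^\star$ and $\sigma$ is a best reply to $\alpha$.

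We also use the following observation. Let $g$ be a positive multiple of the payoff difference between a higher and a lower action. For any threshold not among the values $g(\mu^\sigma(m))$, some shock induces the plan that chooses between these two actions according to that threshold. Hence \emph{every increasing function of $g\circ\mu^\sigma$ is a constant plus a nonnegative combination of plans in $C(\sigma)$.}

\emph{Step 1: The case $J\le2$.} If $J=1$, let $\sigma$ solve the linear index $\ell$, and apply Lemma \ref{l:ell}. If $J=2$, shift $g_1$ to a function $x$ whose average over each nonempty set of types is nonzero. Let $\sigma$ solve $x+\delta\ell$ for small $\delta>0$. Then $\sigma\in\Sigma^\star$ by Lemma \ref{l:ell}.

The index at each message equals the average of $x+\delta\ell$ over a block or at a single type. It is therefore bounded away from zero, uniformly in small $\delta$, and has the same sign as $x$ at that message. So $\sigma$ is a best reply to $\alpha$, and exactly the types in $\{w>0\}$ get $b_2$. By Lemma \ref{l:block}(b), this set maximizes the $p$-weighted sum of $x+\delta\ell$ over upper sets. For small $\delta$ it also maximizes that of $x$.

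\emph{Step 2: A common index when $J\ge3$.} Put $x=g_1$ and $y=g_{J-1}$, so that $x\ge y$. By \eqref{e:sc}, at a full-support zero of $x$ all other $g_j$ are negative, and at one of $y$ all other $g_j$ are positive. Hence $x$ and $y$ are linearly independent, they span the increments, and each $g_j$ is a nonnegative combination of them. After rescaling,
\[g_j=(1-\theta_j)x+\theta_jy,\qquad0=\theta_1<\dots<\theta_{J-1}=1.\]
The $\theta_j$ increase because $g_j>0>g_{j+1}$ where $b_{j+1}$ is uniquely optimal.

Raise $x$ and lower $y$ by small positive constants, and shift the $g_j$ so that the display still holds. Now $x>y$ everywhere. For generic constants, no $g_j$ has average zero over a nonempty set of types. Also, $\ell$ is an affine function of $(x,y)$.

Let $D_\theta$ equal $x-\theta$ for $\theta\le0$, equal $(1-\theta)x+\theta y$ for $0\le\theta\le1$, and equal $y+1-\theta$ for $\theta\ge1$. The index $\Theta$ is $x$ where $x\le0$, is $x/(x-y)$ where $y\le0\le x$, and is $1+y$ where $y\ge0$. Solve $\Theta$. By Lemma \ref{l:block}(a), no block has value $\theta_j$. Call a block $B_c$ \emph{low} if $c<0$, \emph{middle} if $0<c<1$, and \emph{high} if $c>1$.

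\emph{Step 3: Modifying the low and high blocks.} Fix a small $\varepsilon>0$. Keep the strategy on the middle blocks. Regard each other block $B_c$ as an evidence structure of its own, and replace the strategy there by one that solves
\[
\psi_c=\frac{x-c+\varepsilon}{x-y-c+\varepsilon}\quad(c<0),\qquad\qquad\psi_c=\frac{x}{x-y+c-1+\varepsilon}\quad(c>1).
\]
The denominators exceed $|c|$ and $c-1$, respectively. Call the combined strategy $\sigma$. Below, $M$ is a large constant that does not depend on $\varepsilon$.

Let $c<0$. The highest block of the new solution is an upper subset of $B_c$, so its average of $x$ is at most $c$. Its value is thus at most $\varepsilon/|c|$. The lowest block has average at least $c$, so its value is positive. Hence all messages in $B_c$ have $x\le c+M\varepsilon$, and the on-path ones have
\[x\in I_c:=(c-\varepsilon,\,c+M\varepsilon].\]
For $c>1$, the same argument shows that the values of the new blocks lie in $[1-\varepsilon/(c-1),1)$. Hence all messages in $B_c$ have $y<c-1+\varepsilon$, and the on-path ones have
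\[y\in I_c:=[c-1-M\varepsilon,\,c-1+\varepsilon).\]
For small $\varepsilon$, these intervals are disjoint, negative for low blocks, and positive for high blocks. So type $e$ obtains the action $\beta(w(e))$ under $(\sigma,\alpha)$, where $w$ comes from Step 2. By Lemma \ref{l:block}(c), this is the best mechanism with values in $A^\circ$.

\emph{Step 4: The ranking generated by the shocks.} Let $X$ and $Y$ be the finite sets of values of $x$ and $y$ at the beliefs $\mu^\sigma(m)$. We define strictly increasing functions $F$ on $X$ and $G$ on $Y$. Put $F(x)=\log x$ for $x>0$, and $G(y)=-\log(-y)$ for $y<0$.

Divide the nonpositive part of $X$ into \emph{pieces}: the sets $X\cap I_c$ for low blocks, and single points. On $X\cap I_c$, let $F$ be $\log(x-c+\varepsilon)$ plus a constant. Choose these constants, and the values at the single points, so that $F$ rises after each piece by more than the oscillation of $G$ on the negative part of $Y$.

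Divide the nonnegative part of $Y$ in the same way, using the high blocks. On $Y\cap I_c$, let $G$ be $-\log(c-1+\varepsilon-y)$ plus a constant. Let $G$ rise before each piece by more than the oscillation of $F$ on the positive part of $X$.

Let $v(m)$ be $F(x)+G(y)$ evaluated at $\mu^\sigma(m)$. Where $0<\Theta<1$, we have $v=\log\frac{\Theta}{1-\Theta}$. Where $x\in I_c$ for a low block, or $y\in I_c$ for a high block, $v$ equals $\log\frac{\psi_c}{1-\psi_c}$ plus a constant.

Let $e\in B_c$, $\sigma(m|e)>0$, and $m'\precsim e$. We claim that $(\alpha(m'),v(m'))\le(\alpha(m),v(m))$ in the lexicographic order, strictly if $m'=e\ne m$. Note that $m'$ lies in $B_c$ or in a block of lower value.
\begin{itemize}
\item If $B_c$ is low, both messages induce $b_1$. Either $x$ at $m'$ lies in an earlier piece than $I_c$, and then $v(m')<v(m)$. Or it lies in $I_c$, and then $m'\in B_c$ and the claim holds because $\sigma$ solves $\psi_c$ on $B_c$.
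\item If $B_c$ is middle, $\Theta$ equals $c$ at $m$. At $m'$ it is at most $c$, and less if $m'=e\ne m$. So $\alpha(m')\le\alpha(m)$. If they are equal, both indices lie in $(0,1)$, where $v$ increases with $\Theta$.
\item If $B_c$ is high, $\alpha(m)=b_J$. If also $\alpha(m')=b_J$, then $x>y>0$ at $m'$. The argument for low blocks applies with $y$ in place of $x$.
\end{itemize}
Thus $\sigma$ is a best reply to $\alpha$, and a truth-leaning reply to $\alpha+\delta v$ for small $\delta>0$. Since $X$ and $Y$ are finite and $\ell$ is affine in $(x,y)$, for small $\delta'>0$ the function $v-\delta'\ell\circ\mu^\sigma$ is still an increasing function of $x$ plus an increasing function of $y$. The observation in Step 0 and Lemma \ref{l:ell} give $\sigma\in\Sigma^\star$. \qed

\subsection{Proof of Theorem \ref{t:exist}(ii)}

\emph{Step 0: The games.} Let $(x,y)$ equal $(-1,-1)$, $(1,0)$, and $(2,2)$ in three states. Any further states are copies of the third. Define
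\[d_1=x,\qquad d_2=y,\qquad d_k=x-c_k\quad(k\ge3),\qquad\text{where }1=c_3<\dots<c_{K-1}<2.\]
This payoff is concave, has weakly increasing differences, and has no dominated action. Every neighborhood of it contains an open set of payoffs with the properties in the theorem.

Beliefs correspond to points $(x,y)$ of a triangle, whose interior is
\[T=\{(x,y):\ \max\{(x-1)/2,\ 2(x-1)\}<y<x\}.\]
In $T$, let $R_1=\{x<0\}$, $R_2=\{y<0<x\}$, $R_3=\{y>0,\ x<1\}$, and $R_4=\{x>1\}$. The optimal action is $k$ on $R_k$ for $k\le3$, and at least $4$ on $R_4$.

Put $O_2=(0,0)$ and $O_3=(1,0)$. For $k\in\{2,3\}$, the point $O_k$ lies in the closures of the convex sets $R_{k-1}$, $R_k$, and $R_{k+1}$, and both $d_{k-1}$ and $d_k$ vanish there. On $R_k$ we use coordinates $[h,r]$, where $h=x$ for $k=2$, $h=1-x$ for $k=3$, and $r=y/h$. The level sets of $r$ are rays from $O_k$.

Let $\mathcal G_n$ be the game whose evidence structure is the disjoint union of all pairs and quadruples with weights in $\{\frac1n,\frac2n,\dots,n\}$ and with face values whose probabilities are multiples of $\frac1n$. We show that some $\mathcal G_n$ has a neighborhood in which no game has a purifiable truthful equilibrium.

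Suppose not. Then for each $n$ there is a game close to $\mathcal G_n$ with such an equilibrium. We may take its types' expected increments within $1/n$, and their weights within a factor $1+1/n$, of those in $\mathcal G_n$. This game has a truth-leaning equilibrium under some disturbance $\eta^n$, and we may take $\eta^n\to\delta_0$.

Let $V^n(d)$ be the expected action under $\eta^n$ when the expected increments are $d\in\mathbb R^{K-1}$. Raising all increments weakly raises the optimal action for every shock. By full support, it strictly raises $V^n$. By construction:
\begin{quote}
($*$) Every pair or quadruple with face values in $T$ is a limit, in increments and weights, of pairs or quadruples that have a truth-leaning equilibrium for $V^n$.
\end{quote}

Identify a point of $T$ with its increment vector. Write $v\gg v'$ if both coordinates of $v$ are larger, and write $v+\delta$ for $v+(\delta,\delta)$. Write $v\rhd v'$ if $v$ and $v'$ have neighborhoods $W,W'$ in $\mathbb R^{K-1}$ such that, for all large $n$, $V^n(d)>V^n(d')$ whenever $d\in W$ and $d'\in W'$. This relation is open, transitive, and irreflexive. Pass to a subsequence along which, for any two rational points of $T$, the comparison of their values of $V^n$ is eventually constant. Then:
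\begin{itemize}
\item[(F1)] If every optimal action at $v$ exceeds every optimal action at $v'$, then $v\rhd v'$.
\item[(F2)] Let $d^n\to v_0$, $d'^n\to v_0'$, and $V^n(d^n)\ge V^n(d'^n)$ for large $n$. Then $v\rhd v'$ whenever $v\gg v_0$ and $v_0'\gg v'$. In particular, $v\gg v'$ implies $v\rhd v'$.
\item[(F3)] If $v\rhd v'$ fails, then $v'+\delta\rhd v-\delta$ for all small $\delta>0$.
\end{itemize}
Fact (F1) follows from $\eta^n\to\delta_0$, and (F2) from monotonicity. For (F3), apply (F2) to a rational point strictly between $v-\delta$ and $v$, and one strictly between $v'$ and $v'+\delta$. In Steps 1 and 2, fix $k\in\{2,3\}$.

\emph{Step 1: If $v,v'\in R_k$, $r(v)>r(v')$, and $h(v)<h(v')$, then $v\rhd v'$.} The open segment from $O_k$ to $v'$ passes vertically below $v$, so it contains a point $\ll v$. Move its ends slightly, to some $s\in R_{k+1}$ and some $t\gg v'$ in $R_k$. The new open segment still contains a point $v_0\ll v$. Consider the pair $s\prec t$ whose pooled belief is $v_0$. By (F1), $s\rhd t$. So in the approximating pairs of ($*$), $V^n$ is eventually higher at the pool than at type $t$. Now (F2) gives $v\rhd v'$.

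\emph{Step 2: If $v,v'\in R_k$ and $r(v)>r(v')$, then $v\rhd v'$.} Suppose not. By (F3), there are $v_0,t_0\in R_k$ with $v_0\rhd t_0$ and $r(v_0)<r(t_0)$. We first find a ray on which the comparison with a point near $t_0$ switches exactly once.

Choose $H$ slightly above $h(t_0)$, and $\bar r>r(v_0)$ slightly below $r(t_0)$. Put $t_\tau=t_0-\tau$ and $r_\tau=\bar r+\tau$. For small $\tau>0$, we have $h(t_\tau)<H$ and $r_\tau<r(t_\tau)$, and $[h,r_\tau]\in R_k$ for $0<h\le H$. Define
\[b(\tau)=\sup\{h\le H:\ [h,r_\tau]\rhd t_\tau\}.\]
By Step 1, $[h,r_\tau]\rhd v_0\rhd t_0\rhd t_\tau$ for small $h$, and $t_\tau\rhd[h,r_\tau]$ for $h>h(t_\tau)$. So $0<b(\tau)<H$. If $[h,r_\tau]\rhd t_\tau$, then Step 1 gives $[h',r_{\tau'}]\rhd t_{\tau'}$ for all $h'<h$ and $\tau'>\tau$. Hence $b$ is weakly increasing.

Fix a continuity point $\tau$ of $b$, and write $t=t_\tau$, $r^*=r_\tau$, and $b=b(\tau)$. Then
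\begin{equation}\label{e:switch}
[h,r^*]\rhd t\quad\text{for }0<h<b,\qquad\qquad t\rhd[h,r^*]\quad\text{for }b<h\le H.
\end{equation}
The first relation follows from the preceding paragraph and left continuity. For the second, choose $\tau'>\tau$ and $h'$ with $b(\tau')<h'<h$. For small $\delta$, (F2), (F3), and Step 1 give
\[t\rhd t_{\tau'}+\delta\rhd[h',r_{\tau'}]-\delta\rhd[h,r^*].\]

Next we build a quadruple that contradicts ($*$). Move the origin to $O_k$, so that $h$, $y$, $d_{k-1}$, and $d_k$ are linear. Fix $f_0\in R_{k-1}$, $s_0\in R_{k+1}$, and $\hat r\in(r^*,r(t))$. Choose $m_0>0$ with $d_{k-1}(m_0t+f_0)<0$. Then choose $z_0\in(0,\frac12)$ so that, for $0\le z\le2z_0$, the vector $m_0t+zf_0$ has $d_{k-1}>0>d_k$ and $r>\hat r$. For small $\kappa>0$, take
\[
\begin{array}{c|cccc}
\text{type}&s&s'&t&f\\\hline
\text{face value}&\kappa^2s_0&[H,r^*]&t&\kappa f_0\\
\text{weight}&1&c=b(1-z_0)/(H-b)&\kappa m_0&1
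\end{array}
\]
Then $s'\rhd f$ by (F1), and
\[
P_i(z)=\frac{\kappa(\kappa s_0+im_0t+zf_0)}{1+i\kappa m_0+z},\qquad Q(z)=\frac{cs'+(1-z)\kappa f_0}{c+1-z}.
\]
As $\kappa\to0$, $Q(z)$ converges uniformly to $[cH/(c+1-z),r^*]$. The first coordinate of this limit increases in $z$ and equals $b$ at $z_0$. So for small $\kappa$, all $Q(z)$ lie in $R_k$, and:
\begin{itemize}
\item[(a)] $Q(z)\rhd t$ for $z\le z_0/2$, and $t\rhd Q(z)$ for $z\ge2z_0$. This follows from \eqref{e:switch} and openness.
\item[(b)] $P_0(0)\rhd t$, $Q(z)\rhd P_0(z)$ for $z\ge z_0/2$, and $Q(1)\rhd P_1(1)$. This follows from (F1), since $P_0(0)\in R_{k+1}$, while $d_{k-1}<0$ at $P_0(z)$ and $P_1(1)$.
\item[(c)] $P_1(z)\rhd Q(z)$ for $z\le2z_0$. This follows from Step 1, since $P_1(z)\in R_k$ has $r>\hat r>r(Q(z))$ and has $h$ of order $\kappa$.
\end{itemize}
Fix such a $\kappa$ and take the equilibria given by ($*$). Along a subsequence, $i$ is constant and $z^n\to z$. We apply \eqref{e:quad}, writing $P^n,Q^n,t^n$ for the increments in the $n$th quadruple.

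If $i=0$, then $V^n(P^n)\le V^n(t^n)$. By (b), $z^n>0$ eventually, so $V^n(Q^n)\le V^n(P^n)\le V^n(t^n)$. This contradicts (a) if $z\le z_0/2$, and (b) otherwise.

If $i=1$, then (b) implies $z^n<1$ eventually, so $V^n(Q^n)\ge V^n(P^n)>V^n(t^n)$. This contradicts (c) if $z\le2z_0$, and (a) otherwise. Step 2 is proved.

\emph{Step 3: For $x_0<x_1$ and $\delta\ge|y-y'|$,}
\begin{equation}\label{e:comp}
V^n(x_1,y)-V^n(x_0,y)\le(K-1)\,[V^n(x_1+\delta,y')-V^n(x_0-\delta,y')].
\end{equation}
Normalize the payoff of action $1$ to zero. The payoffs of actions $1,2,3,4,\dots$ have slopes $0,1,1,2,\dots$ in $x$, and slopes $0,0,1,1,\dots$ in $y$. Group the actions by their slope in $x$. Fix a shock for which the optimum is unique at all four points. The optimal action is weakly increasing in $x$, and it changes with $x$ only if its group does.

Moving from $(x_1,y)$ to $(x_1+\delta,y')$ weakly favors higher groups, because $\delta\ge|y-y'|$. Moving from $(x_0,y)$ to $(x_0-\delta,y')$ weakly favors lower groups. So if the action rises from $(x_0,y)$ to $(x_1,y)$, which it does by at most $K-1$, then it rises by at least $1$ from $(x_0-\delta,y')$ to $(x_1+\delta,y')$. Integrating over shocks gives \eqref{e:comp}.

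\emph{Step 4: The contradiction.} Let $h_0=2^{-K-1}$, and let $\varepsilon>0$ be small. For $k\in\{2,3\}$, consider the following horizontal segments in $R_k$:
\[
L_k:\ |y|=\varepsilon,\ \ h_0\le h\le\tfrac25;\qquad\quad S_{k,j}:\ |y|=3\cdot2^{j-1}\varepsilon,\ \ \tfrac12\le h\le1-\tfrac{h_0}2,
\]
where $j=1,\dots,K-1$. On each segment $r$ increases with $x$. On $L_k$, $|r|$ ranges over $[\frac52\varepsilon,2^{K+1}\varepsilon]$. On $S_{k,j}$, it stays in $(3\cdot2^{j-1}\varepsilon,\,3\cdot2^j\varepsilon]$. These $K-1$ intervals are disjoint and lie in the interior of the first.

Let $\Delta^n(\cdot)$ denote the increase of $V^n$ along a segment. By Step 2, for large $n$ the function $V^n$ orders the endpoints in $R_k$ as $r$ does. Hence $\sum_j\Delta^n(S_{k,j})<\Delta^n(L_k)$.

On the other hand, the $x$-range of each $S_{3,j}$ contains that of $L_2$ enlarged by $h_0/2$ at both ends. The same holds for $S_{2,j}$ and $L_3$. For small $\varepsilon$, apply \eqref{e:comp} with $\delta=h_0/2$ and average over $j$. This gives
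\[
\Delta^n(L_2)\le\sum_j\Delta^n(S_{3,j})<\Delta^n(L_3)\le\sum_j\Delta^n(S_{2,j})<\Delta^n(L_2),
\]
which is impossible. \qed

\subsection{Proof of Theorem \ref{t:state}}

\emph{(i) implies (ii).} Fix a small $\tau>0$. Shift $u$ to a payoff $u^\tau$ in which $g_j$ becomes $g_j-j\tau$, and each action outside $A^\circ$ loses at least $\tau$ at every belief. The shift can be taken of order $\tau$. In each state, $g_j-j\tau$ is strictly decreasing in $j$. So there is a scale with $D_j=g_j-j\tau$ such that each $\theta\mapsto D_\theta(\omega)$ is smooth, has negative derivative, and maps onto $\mathbb R$.

For $z\in\mathbb R^\Omega$, let $\Theta_z$ be the index of $D_\theta+z$, and put $\Theta=\Theta_0$. By the implicit function theorem, $\Theta_z(\mu)$ is smooth for $z$ near $0$ and $\mu$ in a neighborhood of $\Delta(\Omega)$ in $\mathbb R^\Omega$. We construct $\eta$ such that $V_\eta$ is exactly a strictly increasing function of $\Theta$. It is a mixture of three distributions.

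The first distribution, $\eta_1$, makes the receiver's thresholds random. Draw $s$ from a smooth distribution function $\Phi$ with small support around $0$. Draw independent vectors $z_j$, uniform on $[-1,1]^\Omega$. In $u^\tau$, replace $D_j$ by $D_{j+s}+\delta z_j$. Add further independent uniform noise of size $\delta$ to the payoffs of $b_1$ and of the actions outside $A^\circ$. Let $\eta_1$ be the distribution of the resulting payoff minus $u$. It is absolutely continuous.

If the support of $\Phi$ and then $\delta$ are small, the resulting payoff is within $\tau/2$ of $u^\tau$, and the vectors $D_{j+s}+\delta z_j$ are decreasing in $j$. The receiver then chooses from $A^\circ$. He exceeds $b_j$ when $j+s<\Theta_{\delta z_j}(\mu)$, and not otherwise, apart from ties. Hence
\[V_{\eta_1}=b_1+\sum_j(b_{j+1}-b_j)\,\mathbb E\,\Phi(\Theta_{\delta z_j}-j).\]
Let $H(\theta)=b_1+\sum_j(b_{j+1}-b_j)\Phi(\theta-j)$, which is weakly increasing. As $\delta\to0$, the error
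\[R=H(\Theta)+\delta\Theta-V_{\eta_1}\]
tends to zero, with all its derivatives, on a fixed neighborhood of $\Delta(\Omega)$.

The second distribution, $\eta_2$, cancels this error. Multiply $R$ by a fixed smooth cutoff that equals $1$ on $\Delta(\Omega)$. Fourier inversion gives
\[R(\mu)=\int r(\xi)\cos(\xi\cdot\mu+\vartheta(\xi))\,d\xi,\]
where $r\ge0$ and $\int(1+|\xi|)r(\xi)\,d\xi\to0$ as $\delta\to0$. Following \citet{barron}, for $\mu\in\Delta(\Omega)$ write
\[\cos(\xi\cdot\mu+\vartheta)=\cos(\vartheta-|\xi|)-\int_{-|\xi|}^{|\xi|}\sin(\lambda+\vartheta)\,\mathbf 1\{\xi\cdot\mu>\lambda\}\,d\lambda.\]
Put $g=\xi-\lambda(1,\dots,1)$. On $\Delta(\Omega)$ we obtain
\[R(\mu)=\text{const}+\int\mathbf 1\{g(\mu)>0\}\,\chi(dg),\]
where $\chi$ is an absolutely continuous signed measure on $\mathbb R^\Omega$ whose total variation $\|\chi\|$ tends to zero with $\delta$. Reflecting the negative part of $\chi$ through the origin changes only the constant, so we may take $\chi\ge0$.

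Draw $g$ from $\chi/\|\chi\|$. Give $a_1$ an independent Gaussian payoff vector, and give $a_K$ that vector plus $g$. Give each other action the vector of $a_1$ minus independent exponential variables. Let $\eta_2$ be the distribution of this payoff minus $u$. It is absolutely continuous, and $V_{\eta_2}=\text{const}+(a_K-a_1)R/\|\chi\|$. If $\chi=0$, omit $\eta_2$.

Under the third distribution, $\eta_3$, the entries of $u+\zeta$ are independent standard normal variables. It has full support, and $V_{\eta_3}$ is constant by symmetry.

Choose $\delta$ so small that $\pi=(1-\tau)\|\chi\|/(a_K-a_1)$ is less than $\tau$. Then
\[\eta=(1-\tau)\eta_1+\pi\eta_2+(\tau-\pi)\eta_3\]
is a state-dependent disturbance, and $V_\eta=\text{const}+(1-\tau)[H(\Theta)+\delta\Theta]$. Its truth-leaning equilibria are exactly the strategies that solve $\Theta$, and these exist in every evidence structure. As $\tau\to0$, $\eta\to\delta_0$. This proves (ii).

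\emph{Limit points.} They exist by compactness, and they are perfect Bayesian equilibria by the first paragraph of the proof of Theorem \ref{t:char}. Let $\sigma$ solve $\Theta$. By Lemma \ref{l:block}(c), the receiver's best response to $\sigma$ under $u^\tau$ earns the value of the best mechanism with values in $A^\circ$ under $u^\tau$. Both quantities are continuous in $\sigma$ and the payoff, so they remain equal in the limit. If $u$ is single-peaked, Lemma \ref{l:sp} gives the last claim of the theorem.

\emph{(ii) implies (i).} Fix $n$ and let $V=V_{\eta^n}$. We first show that on any segment of beliefs, $V$ stays between its values at the two ends. Identify the segment with $[0,1]$. Since every pair has a truth-leaning equilibrium,
\begin{equation}\label{e:qc}
V(s)>V(t)\ \Rightarrow\ V(x)>V(t)\quad\text{for all $x$ strictly between $s$ and $t$.}
\end{equation}
Suppose that $V(x)<\min\{V(0),V(1)\}$. By continuity, some $t\in(x,1)$ has $V(x)<V(t)<V(0)$, contrary to \eqref{e:qc}. So $V$ is quasiconcave.

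Suppose next that $V(x^*)>c>\max\{V(0),V(1)\}$. Choose $l\in(0,x^*)$ and $r\in(x^*,1)$ with $V(l)=V(r)=c$. By \eqref{e:qc} and quasiconcavity, $V>c$ on $(l,r)$ and $V<c$ outside $[l,r]$.

Take the quadruple with $f=0$ of weight $1$, and with $s=x^*$ and $t=r$, each of small weight $m$. Then $P_0(z)=mx^*/(m+z)$ and $P_1(z)=m(x^*+r)/(2m+z)$. Both start in $(l,r)$ and decrease in $z$. They reach $l$ at points $z_0$ and $z_1$, respectively, with $0<z_0<z_1<1$. Fix $\bar z\in(z_0,z_1)$. There is $\varepsilon>0$ such that
\[V(P_0(z))<c-\varepsilon\quad\text{for }z\ge\bar z,\qquad\quad V(P_1(z))>c+\varepsilon\quad\text{for }z\le\bar z.\]
Give $s'$ a large weight $M$ and the face value $r(M+1-\bar z)/M$, so that
\[Q(z)=\frac{r(M+1-\bar z)}{M+1-z}.\]
For large $M$, we have $V(s')>V(f)$ and $|V(Q(z))-c|<\varepsilon$ for all $z$. Moreover, $V(Q(z))>c$ exactly when $z<\bar z$.

Now apply \eqref{e:quad}. If $i=0$, then $V(P_0(z))\le c$, so $z>0$ and $V(Q(z))\le V(P_0(z))\le c$. Thus $z\ge\bar z$, which gives $V(Q(z))<c-\varepsilon$, a contradiction. If $i=1$, then $V(P_1(z))>c$, so $z<1$ and $V(Q(z))\ge V(P_1(z))>c$. Thus $z<\bar z$, which gives $V(Q(z))>c+\varepsilon$, again a contradiction. This proves the claim about segments.

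The beliefs with a unique optimal action form an open dense set, and on it $V_{\eta^n}$ converges to that action. So among three such beliefs on a line, the action at the middle one lies between the other two actions. For $j<J$, divide this set into the nonempty open sets $W_j^-$, where the action is at most $b_j$, and $W_j^+$, where it is higher.

For $\lambda\in(0,1)$, the open set $\lambda W_j^-+(1-\lambda)W_j^-$ misses $W_j^+$, so it lies in the closure of $W_j^-$. That closure is therefore convex, and likewise for $W_j^+$. The two closures cover $\Delta(\Omega)$ and have disjoint interiors, so they are the two sides of a hyperplane $H_j$.

The lower sides are strictly nested in $j$, so no two of these hyperplanes meet at a full-support belief. Near a full-support point of $H_j$, the optimal actions on the two sides are therefore $b_j$ and $b_{j+1}$. Hence $u(b_{j+1},\cdot)-u(b_j,\cdot)$ vanishes exactly on $H_j$ and is positive on its upper side. This gives \eqref{e:sc}, so $u$ is essentially single-peaked. \qed

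\begin{thebibliography}{99}
\bibitem[Barron(1993)]{barron} Barron, A. R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Transactions on Information Theory} 39, 930--945.
\bibitem[Ben-Porath et al.(2019)]{bdl} Ben-Porath, E., E. Dekel, and B. L. Lipman (2019). Mechanisms with evidence: Commitment and robustness. \emph{Econometrica} 87, 529--566.
\bibitem[Gieczewski and Titova(2026)]{gt} Gieczewski, G. and M. Titova (2026). Coalition-proof disclosure. arXiv:2610.15087.
\bibitem[Glazer and Rubinstein(2006)]{glazer} Glazer, J. and A. Rubinstein (2006). A study in the pragmatics of persuasion: A game theoretical approach. \emph{Theoretical Economics} 1, 395--410.
\bibitem[Harsanyi(1973)]{harsanyi} Harsanyi, J. C. (1973). Games with randomly disturbed payoffs: A new rationale for mixed-strategy equilibrium points. \emph{International Journal of Game Theory} 2, 1--23.
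\bibitem[Hart et al.(2017)]{hkp} Hart, S., I. Kremer, and M. Perry (2017). Evidence games: Truth and commitment. \emph{American Economic Review} 107, 690--713.
\bibitem[Jiang(2019)]{jiang19} Jiang, S. (2019). Disclosure games with large evidence spaces. arXiv:1910.13633.
\bibitem[Jiang(2022)]{jiang22} Jiang, S. (2022). Equilibrium refinement in finite action evidence games. arXiv:2007.06403, version of September 2022.
\bibitem[Lambert and Shoham(2009)]{lambert} Lambert, N. and Y. Shoham (2009). Eliciting truthful answers to multiple-choice questions. \emph{Proceedings of the 10th ACM Conference on Electronic Commerce}, 109--118.
\bibitem[Rappoport(2025)]{rappoport} Rappoport, D. (2025). Evidence and skepticism in verifiable disclosure games. \emph{Theoretical Economics} 20.
\bibitem[Rochet(1987)]{rochet} Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16, 191--200.
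\bibitem[Sher(2011)]{sher} Sher, I. (2011). Credibility and determinism in a game of persuasion. \emph{Games and Economic Behavior} 71, 409--419.
\end{thebibliography}

\end{document}
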